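\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hS}{\widehat S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{Gabor frames of Gaussian beams up to the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gabor frame parametrices for semiclassical Schr\"odinger equations with smooth, time-dependent Hamiltonians of at most quadratic growth. Let $\lambda$ bound the expansion rate of the classical flow and let $T_E=|\log\hbar|/(2\lambda)$. We construct a lattice sum of Gaussian beams which approximates the propagator in operator norm, with error $O((\hbar e^{2\lambda t})^{N+1})$, for $t\le(1-\epsilon)T_E$. This doubles the time obtained by Robert for the Herman--Kluk propagator. With squeezed analysis windows we reach $\frac43T_E$. We prove that both constants are optimal among Gaussian superpositions determined by the linearized flow.
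\end{abstract}
\maketitle

\section{Introduction}
We ask for how long the propagator $U(t)=U(t,0)$ of
\[
i\hbar\partial_tu=\widehat{H(t)}u,\qquad u(0)=f\in L^2(\R^d),
\]
can be approximated by a sum of Gaussians, each following one classical trajectory. Here $\widehat{H(t)}$ is the $\hbar$-Weyl quantization of a real symbol $H(t,X)$, $X\in\R^{2d}$. If the classical flow expands at rate at most $\lambda$, the natural target is the Ehrenfest time
\[
T_E=\frac{|\log\hbar|}{2\lambda}.
\]

\subsection{Literature overview}
Berra, Bulai, Cordero and Nicola \cite{BBCN} expand $f$ in a Gaussian Gabor frame and replace each atom by a Gaussian beam of order $N$. Their main theorem says that the resulting operator $U^{(N)}(t)$ is within $C(T)\,t\,\hbar^{(N+1)/2}$ of $U(t)$ on a fixed interval $[0,T]$. A single beam is accurate up to $T_E/3$ \cite{CR}. Longer times have been reached for single wave packets by non-Gaussian descriptions, under hyperbolicity assumptions; see \cite{SVT,Tab} and the references there.

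Continuous superpositions do better than single beams. For the frozen Gaussians of Herman and Kluk \cite{HK}, Swart and Rousse \cite{SR} proved an error $O(\hbar^{N+1})$ on bounded intervals, and convergence up to a small multiple of $|\log\hbar|$. Other choices of width, including thawed Gaussians, are treated in \cite{Kay,Rou,Rob,LL}, and discretizations in \cite{LS}. The longest time that we know of, for general subquadratic Hamiltonians, is due to Robert \cite{Rob}: the Herman--Kluk expansion holds for $t\le(1-\epsilon)T_E/2$. One can always go further by re-expanding the solution at intermediate times \cite{QY,BL}, but this amounts to summing over broken trajectories.

Our idea is to keep each Gaussian frozen during the first two thirds of the evolution and to thaw it for the last third.

\subsection{Notation and $\hbar$-Gabor frames}
Set $h=2\pi\hbar$ and $\phi_0(x)=\pi^{-d/4}e^{-|x|^2/2}$. For $z=(q,p)$ let
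\[
\mathcal T^\hbar(z)u(x)=e^{i(p\cdot x-q\cdot p/2)/\hbar}u(x-q),\qquad
W(z)\psi=\mathcal T^\hbar(z)\big[\hbar^{-d/4}\psi(\hbar^{-1/2}\cdot)\big].
\]
The coherent states are $\phi^\hbar_z=W(z)\phi_0$. Our frames are $\{\phi_z^\hbar:z\in\rho h^{1/2}\Lambda\}$, where $\Lambda\subset\R^{2d}$ is a fixed lattice of covolume $|\Lambda|$ and $\rho$ is small. We write $\Op$ for the Weyl quantization with $\hbar=1$, $J(q,p)=(p,-q)$, and $\sigma(z,z')=Jz\cdot z'$.

Let $z_r$ be a trajectory, $\dot z_r=J\partial_XH(r,z_r)$. Put $F_r=\partial_X^2H(r,z_r)$, and let $H_r^{(l)}$ be the homogeneous Taylor term of degree $l$ of $H(r,\cdot)$ at $z_r$. The linearized flow $S_{r,s}$ and its metaplectic lift $\hS_{r,s}$ solve
\[
\partial_rS_{r,s}=JF_rS_{r,s},\qquad i\partial_r\hS_{r,s}=\Op[H^{(2)}_r]\hS_{r,s},
\]
and equal the identity at $r=s$. The action, the Gaussian beam launched at time $s$, and the Herman--Kluk factor are
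\begin{gather*}
\delta_{r,s}=\int_s^r\big(\tfrac12\sigma(z_{s'},\dot z_{s'})-H(s',z_{s'})\big)ds',\qquad
g_{r,s}=e^{i\delta_{r,s}/\hbar}W(z_r)\hS_{r,s}\phi_0,\\
a_{r,s}={\det}^{1/2}\tfrac12\big(A+D+i(C-B)\big),\qquad S_{r,s}=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{gather*}
The square root is continuous in $r$, with $a_{s,s}=1$.

\subsection{Main Results}
We work under the following hypothesis.

\medskip\noindent{\bf Assumption (H).} {\it $H$ is continuous on $[0,\infty)\times\R^{2d}$, smooth in $X$, and $|\partial_X^\alpha H|\le C_\alpha$ for $|\alpha|\ge2$. The numbers $\lambda>0$ and $C_0$ are such that $\|S_{r,s}\|\le C_0e^{\lambda|r-s|}$ along all trajectories.}
\medskip

The last condition only names the rate: it holds with $C_0=1$ for any $\lambda\ge\sup\|\partial_X^2H\|$. Throughout, $0<\hbar\le1$, $0<\epsilon<1$, and $N\geq0$ is an integer. The constants in the next two theorems depend only on $d,N,\epsilon,\Lambda$ and the constants in (H).

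\begin{theorem}\label{T1}
Assume {\rm(H)}. There are scalar functions $b_j(t,z)$, independent of $\hbar$, with $b_0=1$ and $|b_j|\le C_je^{2j\lambda t}$, with the following property. Let $0\le t\le(1-\epsilon)T_E$ and $0<\rho\le\hbar^{\epsilon/3}e^{-2\lambda t/3}$. With $z_0=z$, set
\[
V^{(N)}(t)f=\rho^{2d}|\Lambda|\sum_{z\in\rho h^{1/2}\Lambda}\la f,\phi_z^\hbar\ra\,
a_{2t/3,0}\Big(\sum_{j=0}^N\hbar^jb_j\Big)e^{i\delta_{t,0}/\hbar}W(z_t)\hS_{t,2t/3}\phi_0 .
\]
Then $\|V^{(N)}(t)\|_{L^2\to L^2}\le C$ and
\begin{equation}\label{main}
\|V^{(N)}(t)-U(t)\|_{L^2\to L^2}\le C\big(\hbar e^{2\lambda t}\big)^{N+1}.
\end{equation}
\end{theorem}

The choice $\rho=\hbar^{1/3}$ is admissible on the whole range. So, as in \cite{BBCN}, the Gabor coefficients of $f$ are computed once. The beams are pure Gaussians, and the $b_j$ come from a finite recursion along the trajectory.

The price is a finer lattice than in \cite{BBCN}. One may keep a fixed frame $\{\phi_w^\hbar\}$ by replacing each beam with the explicit cluster $V^{(N)}(t)\phi_w^\hbar$. If $f=\sum c_w\phi^\hbar_w$ and $A$ is any index set, \eqref{main} and the upper frame bound give
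\[
\Big\|\sum_{w\in A}c_wV^{(N)}(t)\phi^\hbar_w-U(t)f\Big\|\le C\|c\|_{\ell^2(A^c)}+C(\hbar e^{2\lambda t})^{N+1}\|c\|_{\ell^2(A)}.
\]
This extends the error bound for the nonlinear parametrix of \cite{BBCN} to the same times.

Theorem \ref{T1} is a case of the next result, where the Gaussians are frozen on $[\tau_0,\tau_1]$ and thawed outside.

\begin{theorem}\label{T2}
Assume {\rm(H)}. Let $0\le\tau_0\le\tau_1\le t$, label trajectories by $z=z_{\tau_0}$, and set
\[
\mu=\max\{e^{3\lambda\tau_0},\ e^{3\lambda(\tau_1-\tau_0)/2},\ e^{3\lambda(t-\tau_1)}\}.
\]
There are functions $b_j(z)$, depending on $\tau_0,\tau_1,t$ but not on $\hbar$, with $b_0=1$ and $|b_j|\le C_j\mu^{2j}$, with the following property. If $\hbar\mu^2\le\hbar^\epsilon$ and $0<\rho\le\hbar^{\epsilon/3}e^{-\lambda(\tau_1-\tau_0)}$, the operator
\begin{equation}\label{par}
f\mapsto\rho^{2d}|\Lambda|\sum_{z\in\rho h^{1/2}\Lambda}\la f,g_{0,\tau_0}\ra\,a_{\tau_1,\tau_0}\Big(\sum_{j=0}^N\hbar^jb_j\Big)e^{i\delta_{\tau_1,\tau_0}/\hbar}g_{t,\tau_1}
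\end{equation}
is within $C(\hbar\mu^2)^{N+1}$ of $U(t)$ in operator norm. The same holds with $\rho^{2d}|\Lambda|\sum_z$ replaced by $h^{-d}\int dz$.
\end{theorem}

Three choices are of interest.
\begin{itemize}
\item $(\tau_0,\tau_1)=(0,2t/3)$ gives Theorem \ref{T1}.
\item $(\tau_0,\tau_1)=(t/4,3t/4)$ gives the error $C(\hbar e^{3\lambda t/2})^{N+1}$ for $t\le(1-\epsilon)\frac43T_E$, beyond the Ehrenfest time.
\item $(\tau_0,\tau_1)=(0,t)$ is the Herman--Kluk propagator. Its error is at most $C(\hbar e^{3\lambda t})^{N+1}$ for $t\le(1-\epsilon)\frac23T_E$, which improves on \cite{Rob}.
\end{itemize}

No other choice of widths, amplitudes or lattice does better at leading order. To state this, let $d=1$ and fix $\hbar,t$. A \emph{Gaussian scheme} consists of a time $\tau\in[0,t]$, a lattice $\Gamma\subset\R^2$, and two continuous maps $F\mapsto\Psi^\pm[F]$. These send continuous paths of symmetric matrices on $[0,t]$ to Gaussians $ce^{-\alpha x^2/2}$ with $c\ne0$, $\operatorname{Re}\alpha>0$. The scheme assigns to $H$ the operator
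\[
V_Hf=\sum_{z_\tau\in\Gamma}e^{i\delta_{t,0}/\hbar}\la f,W(z_0)\Psi^-[F]\ra\,W(z_t)\Psi^+[F],
\]
where $F$ is the Hessian of $H$ along the trajectory. The scheme is \emph{of Gabor type} if $\Psi^-=\phi_0$. For $N=0$, \eqref{par} is a Gaussian scheme, of Gabor type if $\tau_0=0$.

\begin{theorem}\label{T3}
Let $d=1$. There is a class $\mathcal H$ of Hamiltonians satisfying {\rm(H)} with $\lambda=C_0=1$ and common constants $C_\alpha$, for which the following holds. For each $\hbar$ choose a time $t(\hbar)$ and a Gaussian scheme. Suppose that either
\begin{enumerate}
\item[(i)] the schemes are of Gabor type and $t(\hbar)-T_E\to+\infty$, or
\item[(ii)] $t(\hbar)-\frac43T_E\to+\infty$.
\end{enumerate}
Then $\displaystyle\liminf_{\hbar\to0}\,\sup_{H\in\mathcal H}\|V_H-U_H(t(\hbar))\|_{L^2\to L^2}>0$.
\end{theorem}

Section \ref{S5} shows on the same examples that the parametrix $U^{(0)}$ of \cite{BBCN} breaks down after $T_E/3$ and the Herman--Kluk propagator at $\frac23T_E$. It also shows that the rate in \eqref{main} is attained for $N=0$.

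\section{Preliminaries and time-frequency analysis tools}
We use standard facts on the Weyl calculus and the metaplectic group \cite{Fol}, and the fact that under (H) the propagator $U(r,s)$ is unitary and preserves $\cS$. Constants may depend on orders of differentiation and expansion, but never on $\hbar$ or on the times.

Let $e_\alpha$ be the Hermite functions, $e_0=\phi_0$. We call $|\alpha|+|\beta|$ the degree of $K_{\alpha\beta}=\la\cdot,e_\beta\ra e_\alpha$. Put $|\psi|_m=\sum_{|\alpha|+|\beta|\le m}\|x^\alpha D^\beta\psi\|$ with $D=-i\nabla$, and $\ell(q,p)=p\cdot x-q\cdot D$ for complex $(q,p)$. Then
\[
\hS\ell(v)=\ell(Sv)\hS,\quad \hS^{-1}\Op[f]\hS=\Op[f\circ S],\quad |\hS\psi|_m\le C\|S\|^m|\psi|_m .
\]
The matrices $P_\pm=\frac12(I\pm iJ)$ are complementary orthogonal projections of $\mathbb C^{2d}$. The operators $\ell(P_+v)$ are the linear combinations of creation operators, and the $\ell(P_-v)$ those of annihilation operators. A Gaussian integral gives
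\begin{equation}\label{a}
a_{r,s}^{-1}=\la\phi_0,\hS_{r,s}\phi_0\ra,\qquad a_{r,s}^2=\det(P_+S_{r,s}+P_-).
\end{equation}

We need two differentiation formulas. The first is the computation in \cite[Section 3.2]{BBCN}:
\begin{equation}\label{time}
\big(i\partial_r-\hbar^{-1}\widehat{H(r)}\big)e^{i\delta_{r,s}/\hbar}W(z_r)\psi=e^{i\delta_{r,s}/\hbar}W(z_r)\big(i\partial_r-\Op[\widetilde H_r]\big)\psi .
\end{equation}
Here $\hbar\widetilde H_r(X)$ is $H(r,z_r+\hbar^{1/2}X)$ minus its affine Taylor part. Thus, for every $M$,
\begin{equation}\label{taylor}
\widetilde H_r(X)=\sum_{l=2}^{M+2}\hbar^{(l-2)/2}H_r^{(l)}(X)+\hbar^{(M+1)/2}\sum_{|\gamma|=M+3}X^\gamma f_\gamma(\hbar^{1/2}X),
\end{equation}
where the $f_\gamma$ are uniformly bounded with all their derivatives.

For the second, vary the trajectory, with $\partial z_r=v_r$. We have
\[
\partial\delta_{r,s}=\tfrac12\sigma(z_r,v_r)-\tfrac12\sigma(z_s,v_s),\quad
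\hbar\,\partial W(z_r)=iW(z_r)\big(\hbar^{1/2}\ell(v_r)+\tfrac12\sigma(v_r,z_r)\big).
\]
Hence $E_{r,s}(K)=e^{i\delta_{r,s}/\hbar}W(z_r)KW(z_s)^{-1}$ satisfies
\begin{equation}\label{var}
\hbar^{1/2}\partial E_{r,s}(K)=E_{r,s}\big(\hbar^{1/2}\partial K+i\ell(v_r)K-iK\ell(v_s)\big).
\end{equation}

For a family $u(z)\in L^2(\R^d)$ indexed by trajectories, let $\|u\|_B$ be the norm of the map $c\mapsto h^{-d/2}\int c(z)u(z)dz$ from $L^2(\R^{2d})$ to $L^2(\R^d)$. By Liouville's theorem it does not matter at which time the trajectories are labelled. Clearly
\begin{equation}\label{crude}
\Big\|h^{-d}\int b(z)\la\cdot,u'(z)\ra u(z)\,dz\Big\|\le\|b\|_\infty\|u\|_B\|u'\|_B .
\end{equation}

\begin{lemma}\label{Lbes}
$\|W(z_r)\psi(z)\|_B\le C\sup_z|\psi(z)|_{2d+2}$.
\end{lemma}
\begin{proof}
Moyal's identity gives $\|W(z_r)e_\alpha\|_B=1$. Expand $\psi$ in Hermite functions and use $|\la\psi,e_\alpha\ra|\le C(1+|\alpha|)^{-d-1}|\psi|_{2d+2}$.
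\end{proof}

\begin{lemma}\label{Lflow}
Let $\partial$ denote derivatives with respect to $z_{r_0}$. For $|\alpha|\ge1$ and $|\beta|\ge2$,
\[
|\partial^\alpha z_r|+\big|\partial^\alpha[(\partial_X^\beta H)(r,z_r)]\big|\le Ce^{\lambda|\alpha||r-r_0|}.
\]
If $|r-r_0|,|s-r_0|\le T$, then $\|\partial^\alpha S_{r,s}\|\le Ce^{\lambda|r-s|+\lambda|\alpha|T}$.
\end{lemma}
\begin{proof}
Use induction on $|\alpha|$. For $|\alpha|\ge2$, $\partial^\alpha z_r$ solves the linearized equation with zero data and a source $O(e^{\lambda|\alpha||r-r_0|})$. Duhamel's formula and the chain rule give the first bound. The second follows by induction from
\[
\partial^\alpha S_{r,s}=\sum_{0<\beta\le\alpha}\binom\alpha\beta\int_s^rS_{r,s'}J\,\partial^\beta F_{s'}\,\partial^{\alpha-\beta}S_{s',s}\,ds'.\qedhere
\]
\end{proof}

\section{Bounds for the parametrix in $L^2$}
\subsection{Preliminary remarks}
We adopt the setting of Theorem \ref{T2}, so $z=z_{\tau_0}$, and put $\theta=\hbar^{1/2}\mu$. Then $\theta^2\le\hbar^\epsilon$ and $e^{\lambda t}\le\mu^{4/3}\le\hbar^{-1}$. In particular $|a_{r,s}|\le C\hbar^{-d}$ for $r,s\in[0,t]$. The letter $\nu$ denotes exponents that depend \emph{only on $d$}.

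Let $\Sigma^k_\mu$ be the class of functions on $\R^{2d}$ with $|\partial^\alpha b|\le C_\alpha\mu^{k+|\alpha|}$ for all $\alpha$. Let $\cA^k$ consist of finite sums of products $b(z)c(z_{\tau_1})$ with $b\in\Sigma^k_\mu$ and $c\in\Sigma^0_\mu$. All bounds, including the number of terms, are understood to be uniform in the parameters. Note that $\cA^k=\mu^k\cA^0$.

For $r\in[\tau_0,\tau_1]$ put
\[
\mu_r=e^{3\lambda(r-\tau_0)/2}\le\mu,\qquad S=S_{r,\tau_0},\qquad a=a_{r,\tau_0},\qquad Y=P_+S+P_-.
\]
The next lemma is the source of the exponent $3/2$. It rests on the fact that a solution of the linearized equation which is bounded at both ends of an interval of length $T$ is $O(e^{\lambda T/2})$ in between.

\begin{lemma}\label{Lkey}
The entries of $Y^{-1}$ and $SY^{-1}$ belong to $\Sigma^0_{\mu_r}$, and those of $\nabla\log a$ belong to $\Sigma^1_{\mu_r}$.
\end{lemma}
\begin{proof}
On $[\tau_0,r]$ set $w(s)=e^{\lambda\min(s-\tau_0,\,r-s)}$ and $\|y\|_w=\sup|y|/w$. Let $\dot y=JF_sy+f$, and put $u=P_+y(r)+P_-y(\tau_0)$. The form $q(y)=|P_+y|^2-|P_-y|^2=\la iJy,y\ra$ satisfies $\frac d{ds}q(y)=2\operatorname{Re}\la iJf,y\ra$. Therefore
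\[
|y(\tau_0)|^2+|y(r)|^2=2|u|^2+q(y(\tau_0))-q(y(r))\le2|u|^2+2\|y\|_w\int w|f| .
\]
Duhamel's formula from the nearer endpoint gives
\[
\|y\|_w\le C_0\Big(|y(\tau_0)|+|y(r)|+\int|f|\Big).
\]
Combining the two inequalities,
\begin{equation}\label{bvp}
\|y\|_w\le C\Big(|u|+\int w|f|\Big).
\end{equation}
Next, splitting the integral at the midpoint, Lemma \ref{Lflow} gives
\begin{equation}\label{32}
\int_{\tau_0}^rw(s)^2\|\partial^\beta F_s\|\,ds\le Ce^{\lambda(|\beta|+1/2)(r-\tau_0)}\le C\mu_r^{|\beta|},\qquad|\beta|\ge1 .
\end{equation}

By \eqref{bvp} with $f=0$, $Y$ is invertible and $Q(s)=S_{s,\tau_0}Y^{-1}$ satisfies $\|Q\|_w\le C$. We have $P_+Q(r)+P_-Q(\tau_0)=I$. So for $\alpha\ne0$ the columns of $\partial^\alpha Q$ solve the problem above with $u=0$ and source
\[
\sum_{0<\beta\le\alpha}\binom\alpha\beta J\,\partial^\beta F\,\partial^{\alpha-\beta}Q .
\]
By \eqref{bvp}, \eqref{32} and induction, $\|\partial^\alpha Q\|_w\le C\mu_r^{|\alpha|}$. Evaluating at the endpoints proves the first claim.

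By \eqref{a} and Duhamel's formula for $\partial_jS$,
\[
2\partial_j\log a=\int_{\tau_0}^r\tr\big(G(s)J\partial_jF_s\big)ds,\qquad G(s)=S_{s,\tau_0}Y^{-1}P_+S_{r,s}.
\]
The endpoint values $G(\tau_0)=I-Y^{-1}P_-$ and $G(r)=SY^{-1}P_+$ lie in $\Sigma^0_{\mu_r}$. Write $G(s)=S_{s,s'}G(s')S_{s',s}$ with $s'$ the nearer endpoint. Lemma \ref{Lflow} gives $\|\partial^\alpha G(s)\|\le Cw(s)^2\mu_r^{|\alpha|}$, and \eqref{32} finishes the proof.
\end{proof}

If $K(z)$ is a finite combination of the $K_{\alpha\beta}$, define
\[
\cI_r[K]=h^{-d}\int a_{r,\tau_0}E_{r,\tau_0}(K(z))\,dz .
\]
For scalar $b$ we write $\cI_r[b]=\cI_r[bK_{00}]$, and we set $\cI=\cI_{\tau_1}$. By \eqref{crude},
\begin{equation}\label{crude2}
\|\cI_r[bK_{\alpha\beta}]\|\le C\hbar^{-d}\|b\|_\infty .
\end{equation}
The following integration by parts is the usual device of the subject \cite{SR,Rob}. Lemma \ref{Lkey} supplies the bounds.

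\begin{lemma}\label{Lred}
There are differential operators $R^m_{\alpha\beta}$, independent of $\hbar$, such that
\[
\cI_r[bK_{\alpha\beta}]=\sum_m\hbar^{m/2}\cI_r[R^m_{\alpha\beta}b].
\]
The sum is over $0\le m\le|\alpha|+|\beta|$ with $m\equiv|\alpha|+|\beta|\pmod2$. The operator $R^m_{\alpha\beta}$ maps $\Sigma^k_{\mu_r}$ to $\Sigma^{k+m}_{\mu_r}$ and, for $r=\tau_1$, $\cA^k$ to $\cA^{k+m}$. Moreover $R^0_{\alpha\beta}$ is multiplication by $a\,\tr(\hS_{r,\tau_0}^{-1}K_{\alpha\beta})$.
\end{lemma}
\begin{proof}
For a constant $u\in\mathbb C^{2d}$ let $v=Y^{-1}u$ and
\[
D_ub=\partial_vb+(\operatorname{div}v+\partial_v\log a)b .
\]
By Lemma \ref{Lkey}, $D_u$ raises the order by one in $\Sigma^k_{\mu_r}$. For $r=\tau_1$ it does so in $\cA^k$ as well, because $\partial_v[c(z_{\tau_1})]=Sv\cdot(\nabla c)(z_{\tau_1})$.

Let $K$ be one of the $K_{\alpha\beta}$. Applied to a Schwartz function, $\operatorname{div}(v\,ab\,E_{r,\tau_0}(K))$ has integral zero. So \eqref{var} gives
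\[
\cI_r\big[b\,(\ell(Sv)K-K\ell(v))\big]=i\hbar^{1/2}\cI_r[(D_ub)K].
\]
Since $P_+Sv=P_+u$ and $P_-v=P_-u$,
\[
\ell(Sv)K-K\ell(v)=\big[\ell(P_+u)K-K\ell(P_-u)\big]+\big[\ell(P_-Sv)K-K\ell(P_+v)\big].
\]
The first bracket raises the degree by one, and every $K_{\alpha\beta}$ of positive degree has this form for suitable $u$ and $K$. The second bracket lowers the degree by one and has coefficients in $\Sigma^0_{\mu_r}$. Induction on the degree, starting from $R^0_{00}=I$, gives the expansion and the mapping properties.

Finally, the functional $K\mapsto a\,\tr(\hS_{r,\tau_0}^{-1}K)$ vanishes on $\ell(Sv)K-K\ell(v)$, and equals $1$ on $K_{00}$ by \eqref{a}. It therefore obeys the same recursion as $R^0$.
\end{proof}

\subsection{Evolution of frozen and thawed Gaussians}
\begin{proposition}\label{Pfro}
There are $c_j\in\Sigma^{2j}_\mu$, independent of $\hbar$, with $c_0=1$, such that for every $M$
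\[
\Big\|\cI\Big[\sum_{j\le M}\hbar^jc_j\Big]-U(\tau_1,\tau_0)\Big\|\le C_M\theta^{2M+2}\hbar^{-\nu}.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{Lflow}, $\Op[H_r^{(l)}]K_{00}$ is a finite combination of the $K_{\alpha0}$ with $|\alpha|\equiv l\pmod 2$ and coefficients in $\Sigma^0_{\mu_r}$. Lemma \ref{Lred} converts the formal series $\sum_{l\ge2}\hbar^{(l-2)/2}b\,\Op[H_r^{(l)}]K_{00}$ into a scalar series $\sum_{j\geq0}\hbar^j\mathcal L_j(r)b$. Only integer powers of $\hbar$ occur, by parity. Each $\mathcal L_j(r)$ involves only $l\le2j+2$, and maps $\Sigma^k_{\mu_r}$ to $\Sigma^{k+2j}_{\mu_r}$. By \eqref{a},
\[
\mathcal L_0(r)=a\la\Op[H_r^{(2)}]\phi_0,\hS_{r,\tau_0}\phi_0\ra=i\,\partial_ra/a .
\]
Put $c_0=1$ and
\[
c_j(r)=-i\int_{\tau_0}^r\sum_{m=1}^j\mathcal L_m(s)c_{j-m}(s)\,ds,\qquad j\ge1 .
\]
Since $\int_{\tau_0}^r\mu_s^nds\le C\mu_r^n$ for $n\ge1$, we get $c_j(r)\in\Sigma^{2j}_{\mu_r}$.

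Apply $i\partial_r-\hbar^{-1}\widehat{H(r)}$ to $\cI_r[\sum_{j\le M}\hbar^jc_j(r)]$. Use \eqref{time}, and \eqref{taylor} with $2M+1$ in place of $M$. After the reduction, the terms of order at most $\hbar^M$ cancel. The others have norm $O(\theta^{2M+2}\hbar^{-d})$, by \eqref{crude2} and, for the Taylor remainder, by \eqref{crude} and Lemma \ref{Lbes}. At $r=\tau_0$ the operator is the identity. Duhamel's formula gives the result with $c_j=c_j(\tau_1)$.
\end{proof}

We say that a family $u(z)$ \emph{has an expansion at time $r_0$ with leading coefficient $c$} if, for every $M$,
\[
\Big\|u-W(z_{r_0})\sum_{k\le M}\hbar^{k/2}\psi_k(z_{r_0})\Big\|_B\le C_M\theta^{M+1}\hbar^{-\nu}.
\]
Here $\psi_0=c\,\phi_0$, and $\psi_k$ is a finite combination of the $e_\alpha$ with $|\alpha|\equiv k\pmod2$ and coefficients in $\Sigma^k_\mu$. Part (a) below is the expansion of \cite{CR}, with the Gaussian prescribed at the far end of the interval.

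\begin{lemma}\label{Lthaw}
{\rm(a)} If $e^{3\lambda|r-r_0|}\le\mu$, then $U(r_0,r)g_{r,r_0}$ has an expansion at time $r_0$ with leading coefficient $1$, and its $\psi_k$ do not depend on $\hbar$.

{\rm(b)} If $c\in\Sigma^0_\mu$ and $\widehat c$ is its $\hbar$-Weyl quantization, then $\|\widehat c\,\|\le C$, and $\widehat c\,\phi^\hbar_{z_{r_0}}$ has an expansion at time $r_0$ with leading coefficient $c$.
\end{lemma}
\begin{proof}
(a) For $s$ between $r_0$ and $r$, let $\psi_0=\phi_0$ and
\[
\psi_k(s)=-i\int_r^s\sum_{l=3}^{k+2}\Op[H^{(l)}_{s'}\circ S_{s',r_0}]\,\psi_{k+2-l}(s')\,ds' .
\]
By Lemma \ref{Lflow}, the derivatives of order $\alpha$ in $z_{r_0}$ of the coefficients of $H^{(l)}_{s'}\circ S_{s',r_0}$ are $O(e^{\lambda(l+|\alpha|)|s'-r_0|})$. Their integrals in $s'$ are $O(\mu^{l-2+|\alpha|})$, because $l\le3(l-2)$. By induction, $\psi_k(s)$ has the required form, uniformly in $s$.

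Let $u_M(s)=e^{i\delta_{s,r_0}/\hbar}W(z_s)\hS_{s,r_0}\sum_{k\le M}\hbar^{k/2}\psi_k(s)$, so that $u_M(r)=g_{r,r_0}$. By \eqref{time} and \eqref{taylor},
\[
\big(i\partial_s-\hbar^{-1}\widehat{H(s)}\big)u_M=e^{i\delta_{s,r_0}/\hbar}W(z_s)\hS_{s,r_0}\xi_M,\qquad|\xi_M|_m\le C\theta^{M+1}
\]
for every $m$. Indeed, the polynomial terms which do not cancel have $l-2+k>M$. Also, since $\hbar^{1/2}\|S_{s,r_0}\|\le C$, the Taylor remainder composed with $S_{s,r_0}$ has all its derivatives bounded by
\[
C\hbar^{(M+1)/2}\mu^{(M+3)/3}(1+|X|)^{M+3}\le C\theta^{M+1}(1+|X|)^{M+3}.
\]
By Lemma \ref{Lbes}, the residual has $B$-norm at most $C\theta^{M+1}\|S_{s,r_0}\|^{2d+2}$. Duhamel's formula proves (a), with $\psi_k=\psi_k(r_0)$.

(b) We have $\widehat c\,W(y)=W(y)\Op[c(y+\hbar^{1/2}\cdot)]$. The derivatives of order $\alpha$ of this symbol are $O(\theta^{|\alpha|})$. The Calder\'on--Vaillancourt theorem gives the bound, and Taylor's formula with Lemma \ref{Lbes} gives the expansion.
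\end{proof}

\subsection{Bounds for the parametrix: proof of Theorems \ref{T1}, \ref{T2}}
Define
\[
\cJ[b;u^+,u^-]=h^{-d}\int a_{\tau_1,\tau_0}\,b\,e^{i\delta_{\tau_1,\tau_0}/\hbar}\la\cdot,u^-\ra u^+dz .
\]
Suppose that $u^+$ and $u^-$ have expansions at the times $\tau_1$ and $\tau_0$, with leading coefficients $c^+$ and $c^-$. Insert them, and use \eqref{crude} and Lemma \ref{Lred}. For $b\in\cA^k$ this gives
\begin{equation}\label{calc}
\cJ[b;u^+,u^-]=\sum_{j\le M}\hbar^j\cI[\mathcal M_jb]+O(\mu^k\theta^{2M+2}\hbar^{-\nu}).
\end{equation}
The differential operators $\mathcal M_j$ map $\cA^k$ to $\cA^{k+2j}$, and $\mathcal M_0$ is multiplication by $c^+(z_{\tau_1})\overline{c^-(z)}$. Half-integer powers of $\hbar$ are again excluded by parity.

\medskip\noindent\emph{Step 1: removing the loss in \eqref{crude2}.} We claim that
\begin{equation}\label{unif}
\|\cI[b]\|\le C\mu^k\qquad\text{for }b\in\cA^k .
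\end{equation}
It suffices to take $k=0$. Suppose we know that $\|\cI[b]\|=O(\hbar^{-s})$ for every $b\in\cA^0$; this is true for $s=d$. Let $c^\pm\in\Sigma^0_\mu$, and let $b=\sum_{j\le M}\hbar^jc_j$ with $M$ so large that $\theta^{2M+2}\hbar^{-\nu}\le1$. By Proposition \ref{Pfro} and Lemma \ref{Lthaw}(b),
\[
\cJ\big[b;\widehat{c^+}\phi^\hbar_{z_{\tau_1}},\widehat{c^-}\phi^\hbar_z\big]=\widehat{c^+}\,\cI[b]\,\big(\widehat{c^-}\big)^*=O(1).
\]
By \eqref{calc}, the left side equals $\cI[c^+(z_{\tau_1})\overline{c^-(z)}]+\theta^2\cI[b']+O(1)$ for some $b'\in\cA^0$. Such products span $\cA^0$, so the bound improves to $O(1+\hbar^{\epsilon-s})$. Finitely many iterations prove \eqref{unif}.

\medskip\noindent\emph{Step 2: the amplitudes.} Let $V[b]=\cJ[b;g_{t,\tau_1},g_{0,\tau_0}]$. Then
\[
U(\tau_1,t)V[b]U(0,\tau_0)=\cJ\big[b;U(\tau_1,t)g_{t,\tau_1},U(\tau_0,0)g_{0,\tau_0}\big].
\]
By Lemma \ref{Lthaw}(a), formula \eqref{calc} applies, with $\mathcal M_0=I$ and $\mathcal M_j$ independent of $\hbar$. Together with \eqref{unif}, it gives $\|V[b]\|\le C\mu^k$ for $b\in\cA^k$. Define
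\[
b_0=1,\qquad b_j=c_j-\sum_{m=1}^j\mathcal M_mb_{j-m}\in\cA^{2j}.
\]
By \eqref{calc} and Proposition \ref{Pfro},
\[
V\Big[\sum_{j\le M}\hbar^jb_j\Big]=U(t)+O(\theta^{2M+2}\hbar^{-\nu}).
\]
Choose $M$ with $\epsilon(M-N)\ge\nu$. The error is then $O(\theta^{2N+2})$, and so is each term $\hbar^jV[b_j]$ with $N<j\le M$. This proves the integral version of Theorem \ref{T2}.

\medskip\noindent\emph{Step 3: passing to the lattice.} Let $R=e^{\lambda(\tau_1-\tau_0)}$, and let $\mathcal B$ be the algebra of functions with $|\partial^\alpha b|\le C_\alpha(R\hbar^{-1/2})^{|\alpha|}$. By Lemma \ref{Lflow} and $\theta\le1$, we have $\cA^0\subset\mathcal B$, and the entries of $S_{\tau_1,\tau_0}$ lie in $R\mathcal B$. Put $\hS_+=\hS_{t,\tau_1}$ and $\hS_-=\hS_{0,\tau_0}$. For unit vectors $f,f'\in L^2$ let
\[
\Xi_K(z)=a_{\tau_1,\tau_0}\big\la E_{t,0}(\hS_+K\hS_-^{-1})f,f'\big\ra .
\]
If $K$ is a finite combination of the $K_{\alpha\beta}$ with bounded coefficients, Cauchy--Schwarz and Lemma \ref{Lbes} give $h^{-d}\|\Xi_K\|_{L^1}\le C\hbar^{-\nu}$.

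For a constant unit vector $v$, \eqref{var} gives $\hbar^{1/2}\partial_v\Xi_K=\Xi_{K'}$, where
\[
K'=\hbar^{1/2}\big(\partial_vK+(\partial_v\log a)K+q_+K-Kq_-\big)+i\ell(S_{\tau_1,\tau_0}v)K-iK\ell(v)
\]
and $q_\pm=\hS_\pm^{-1}\partial_v\hS_\pm$. Duhamel's formula gives
\[
q_+=-i\int_{\tau_1}^t\Op\big[(\partial_vH^{(2)}_s)\circ S_{s,\tau_1}\big]ds .
\]
By Lemma \ref{Lflow}, its coefficients are sums of functions in $\Sigma^1_\mu$ of $z_{\tau_1}$, multiplied by entries of $S_{\tau_1,\tau_0}v$. Likewise $q_-$ has coefficients in $\Sigma^1_\mu$. Using Lemma \ref{Lkey} for $\partial_v\log a$, we see that $K'$ has coefficients in $R\mathcal B$ whenever $K$ has coefficients in $\mathcal B$.

Take $K=\sum_{j\le N}\hbar^jb_jK_{00}$. By iteration, $h^{-d}\|\partial^\alpha\Xi_K\|_{L^1}\le C\hbar^{-\nu}(R\hbar^{-1/2})^{|\alpha|}$. Hence the lattice sum of $\Xi_K$ converges absolutely for all $f,f'$, and \eqref{par} converges unconditionally. For $n>2d$, Poisson summation gives
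\[
\Big|\rho^{2d}|\Lambda|\sum_{z\in\rho h^{1/2}\Lambda}\Xi_K(z)-h^{-d}\int\Xi_K\Big|\le C_n\hbar^{-\nu}(\rho R)^n\le C_n\hbar^{n\epsilon/3-\nu}.
\]
For large $n$ this is $O(\hbar^{N+1})$. Theorem \ref{T2} is proved. Theorem \ref{T1} is the case $\tau_0=0$, $\tau_1=2t/3$, in which $\mu=e^{\lambda t}$.\qed

\section{Optimality: proof of Theorem \ref{T3}}
The obstruction is an uncertainty principle. To reproduce a cubic phase in $x$, the two Gaussians of a scheme must have a product which is narrow in position. To reproduce a cubic phase in $D$, the same must hold in momentum.

\subsection{The test Hamiltonians}
Fix an even $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. Let $\mathcal H$ consist of all real continuous $H$, smooth in $X$, with $\|\partial_X^2H\|\le1$ and $|\partial_X^\alpha H|\le\|\varphi^{(|\alpha|-3)}\|_\infty$ for $|\alpha|\ge3$. This class is invariant under translations in $X$.

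Given $L\ge1$, put $\omega=L\hbar^{1/2}$ and
\[
P(y)=\int_0^y\varphi(\omega s)\,ds,\qquad R(y)=\frac12\int_0^y\varphi(\omega s)s^2ds .
\]
For real $k,A$ define $v$ by $v''=k+AP$ and $v(0)=v'(0)=0$. The function $\tilde v(x)=-\hbar v(x/\omega)$ obeys the bounds defining $\mathcal H$ provided
\begin{equation}\label{adm}
|k|L^{-2}+|A|\hbar^{-1/2}L^{-3}\le1 .
\end{equation}
We concatenate in time Hamiltonians of the forms $n(r)xp$, $n(r)\tilde v(x)$ and $n(r)\tilde v(p)$. Here $n$ is continuous, $|n|\le1$, and $n$ vanishes at the junctions. We work in the rescaled variable $\hbar^{-1/2}x$. The first form produces the dilation $\cD_L\psi=L^{-1/2}\psi(\cdot/L)$, or its inverse, in time $\log L+1$. The other two produce the ``kicks'' $e^{iv(x/L)}$ and $e^{iv(D/L)}$ in time $2$.

For three functions $v_0,v_1,v_2$ of the above type, we obtain the propagators
\begin{align}
e^{iv_2(D/L)}\cD_L^{-2}e^{iv_1(x/L)}\cD_L&=\cD_L^{-1}e^{iv_2(D)}e^{iv_1(x)},\label{mod1}\\
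e^{iv_2(D/L)}\cD_L^{-2}e^{iv_1(x/L)}\cD_L^2e^{iv_0(D/L)}&=\cD_L^{-1}e^{iv_2(D)}e^{iv_1(x)}e^{iv_0(D)}\cD_L,\label{mod2}
\end{align}
in times $3\log L+O(1)$ and $4\log L+O(1)$. Afterwards we set $H=0$. We use \eqref{mod1} in case (i), where we put $v_0=0$, and \eqref{mod2} in case (ii). In either case the hypothesis on $t(\hbar)$ lets us choose $L$ with
\[
\hbar^{1/2}L^3\to\infty,\qquad\omega\to0 .
\]
Suppose, for a contradiction, that the supremum in Theorem \ref{T3}, which we call $\eta$, tends to $0$ along a sequence of $\hbar$. All limits below are along this sequence.

\subsection{Reduction to a scalar identity}
Along a trajectory, the path $F$ is determined by the values $\kappa_0,\kappa_1,\kappa_2$ of $v_0'',v_1'',v_2''$ which the trajectory meets. For fixed $H$ and $\hbar$ these range over a compact set. So the sums and integrals below converge absolutely on Schwartz functions.

Apply the scheme to $H(r,X+\zeta)$ and conjugate by $\mathcal T^\hbar(\zeta)$. The result is the scheme for $H$ on the lattice $\zeta+\Gamma$, and it is within $\eta$ of $U_H$. Averaging in $\zeta$ replaces the lattice sum by an integral. After removing the outer dilations, we find that
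\[
\overline V=\frac1{2\pi}\int e^{i\delta}\,\mathcal T^1(z_{\rm out})K(\kappa_0,\kappa_1,\kappa_2)\mathcal T^1(z_{\rm in})^{-1}dz_{\rm in}
\]
is within $\eta$ of $e^{iv_2(D)}e^{iv_1(x)}e^{iv_0(D)}$. Here $K$ is a rank one Gaussian operator, and $z_{\rm in}\mapsto z_{\rm out}$ and $\delta$ are the rescaled flow and action of the three kicks.

Let $Z_1=e^{i\kappa_1x^2/2}$, and $Z_j=e^{i\kappa_jD^2/2}$ for $j=0,2$. The kernel of $\widetilde K=Z_2^{-1}KZ_0^{-1}Z_1^{-1}$ is a multiple of $e^{-\alpha x^2/2-\beta y^2/2}$, with $\operatorname{Re}\alpha,\operatorname{Re}\beta>0$. In case (i) we have $\beta=1+i\kappa_1$. Put $c=\tr\widetilde K$, and define $\varsigma_0,\varsigma_1,\varsigma_2$ by
\begin{equation}\label{sig}
\frac1{\varsigma_0}=\frac1{\alpha+i\kappa_1}+\frac1{\beta-i\kappa_1},\qquad
\frac1{\varsigma_1}=\alpha+\beta,\qquad
\frac1{\varsigma_2}=\frac1\alpha+\frac1\beta .
\end{equation}
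Let $\cN_\varsigma(y)=(2\pi\varsigma)^{-1/2}e^{-y^2/(2\varsigma)}$. The diagonal of the kernel of $\widetilde K$ is $c\,\cN_{\varsigma_1}$. In the momentum representation, the diagonals of $\widetilde K$ and of $Z_1^{-1}\widetilde KZ_1$ are $c\,\cN_{\varsigma_2}$ and $c\,\cN_{\varsigma_0}$.

Now let $v_j=v$ have parameters $k,A$, and let the other kicks be quadratic. Take $j=1$ first. By \eqref{time},
\[
e^{iv(x)}\mathcal T^1(z)=e^{i\delta}\mathcal T^1(z')e^{i\Phi(q,x)}e^{iv''(q)x^2/2},
\]
where $z=(q,p)$ is sent to $z'$ by the kick, $\delta$ is the action of the kick, and $\Phi(q,y)$ is $v(q+y)$ minus its second order Taylor polynomial in $y$. Hence
\[
Z_2^{-1}\overline VZ_0^{-1}e^{-iv}=\frac1{2\pi}\int\mathcal T^1(z')\widetilde Ke^{-i\Phi(q,x)}\mathcal T^1(z')^{-1}dz' .
\]
The operator $\widetilde K$ depends on $z'$ only through $\kappa_1=v''(q)$. Integrating in the momentum shows that the right side is multiplication by the continuous function
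\[
m(x)=\int c\,\cN_{\varsigma_1}(x-q)e^{-i\Phi(q,x-q)}dq .
\]
Thus $\|m-1\|_\infty\le\eta$. For $j=2$ and $j=0$, the same argument applies to $e^{-iv(D)}\overline VZ_0^{-1}Z_1^{-1}$ and to $Z_1^{-1}Z_2^{-1}\overline Ve^{-iv(D)}$. These are Fourier multipliers of the same form, with $\varsigma_2$ and $\varsigma_0$.

Evaluate at $x=0$, noting that $\Phi(-y,y)=AR(y)$. Whenever all the kicks satisfy \eqref{adm}, we get
\begin{equation}\label{test}
\Big|\int\big(c\,\cN_{\varsigma_j}(y)\big)\big|_{\kappa_j=k-AP(y)}\,e^{-iAR(y)}dy-1\Big|\le\eta .
\end{equation}
In case (i) this is available for $j=1,2$. Taking $A=0$ shows that $|c-1|\le\eta$ when all $|\kappa_i|\le L^2$.

Write $\cN_\varsigma[\chi]=\int\cN_\varsigma\chi$. The integrals $\int_y^\infty\cN_\varsigma$ are bounded uniformly in $y\geq0$ and $\operatorname{Re}\varsigma>0$, as for Fresnel integrals. Integration by parts gives
\begin{equation}\label{BV}
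|\cN_\varsigma[\chi]-\chi(0)|\le C\|\chi'\|_{L^1}.
\end{equation}
For $\chi\in\cS$ we also have $\cN_\varsigma[\chi]=\frac1{2\pi}\int e^{-\varsigma\xi^2/2}\widehat\chi(\xi)d\xi$, where $\widehat\chi(\xi)=\int e^{-iy\xi}\chi(y)dy$. This extends $\cN_\varsigma[\chi]$ continuously to $\operatorname{Re}\varsigma\ge0$. For $\Theta\in\cS(\R^2)$ let
\[
\chi_\Theta(\kappa,y)=\int\Theta(\kappa+Ay,A)e^{-iAy^3/6}dA .
\]
Integration by parts in $A$ shows that $\chi_\Theta\in\cS(\R^2)$.

\begin{lemma}\label{Lex}
Regard $\varsigma_j$ as a function of $\kappa_j$. For every $\Theta\in\cS(\R^2)$,
\[
\int\cN_{\varsigma_j(s+\kappa)}[\chi_\Theta(\kappa,\cdot)]\,d\kappa\longrightarrow\iint\Theta,
\]
uniformly for $s$ and the other $\kappa_i$ in $[-L,L]$.
\end{lemma}
\begin{proof}
Let $\chi^\omega(\kappa,y)=\int\Theta(\kappa+AP(y),A)e^{-iAR(y)}dA$. It equals $\chi_\Theta$ for $|y|\le1/(2\omega)$, and $\partial_y\chi^\omega=0$ for $|y|\ge1/\omega$. For $|y|\le1/\omega$ we have $|P|\le|y|$ and $|R|\ge|y|^3/48$, so each integration by parts in $A$ gains a factor $y^{-2}$. Hence, for every $n$,
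\[
\int\big(|\partial_y\chi^\omega|+|\partial_y\chi_\Theta|\big)d\kappa\le C_n(1+|y|)^{-n},
\]
with $C_n$ controlled by Schwartz seminorms of $\Theta$. By \eqref{BV}, we may therefore assume $\Theta\in C_c^\infty$, and we may replace $\chi_\Theta$ by $\chi^\omega$ at a cost $o(1)$.

Write \eqref{test} with $s+k$ in place of $k$. On the support of $\Theta$, \eqref{adm} holds for small $\hbar$. Integrate against $\Theta(k,A)$ and substitute $k=\kappa+AP(y)$. This gives the claim for $\chi^\omega$, with an extra factor $c$ in the integrand. On the support of $\chi^\omega$ we have $|s+\kappa|\le L+C/\omega\le L^2$. So $|c-1|\le\eta$ there, and \eqref{BV} lets us drop this factor.
\end{proof}

\begin{lemma}\label{Lzero}
Let $\kappa_j$ be uniformly distributed on $[0,L]$. Then $\varsigma_j\to0$ in probability, uniformly for the other $\kappa_i$ in $[-L,L]$.
\end{lemma}
\begin{proof}
Average Lemma \ref{Lex} over $s\in[0,L]$. By \eqref{BV} and dominated convergence, replacing $\varsigma_j(s+\kappa)$ by $\varsigma_j(s)$ changes the average by $o(1)$. So the mean of $\cN_{\varsigma_j}[\chi_0]$ tends to $\chi_0(0)$, where
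\[
\chi_0(y)=\int\chi_\Theta(\kappa,y)d\kappa=\iint\Theta(k,A)e^{-iAy^3/6}dk\,dA .
\]
Every $\chi_0\in C_c^\infty$ which is constant near $0$ is of this form. By \eqref{BV} and approximation, the conclusion extends to $\chi_0=e^{-y^2/2}$. Thus the mean of $(1+\varsigma_j)^{-1/2}$ tends to $1$. Since $|1+\varsigma_j|^2\ge1+|\varsigma_j|^2$, the lemma follows.
\end{proof}

\subsection{Conclusion}
Call a family of distributions $(G_\kappa)_{\kappa\in\R}$ \emph{exact} if
\[
\int G_\kappa[\chi_\Theta(\kappa,\cdot)]\,d\kappa=\iint\Theta\qquad\text{for all }\Theta\in\cS(\R^2).
\]
The family $\cN_{1/(1+i\kappa)}$ is \emph{not} exact. Otherwise $\int\cN_{1/(1+i(k-Ay))}(y)e^{-iAy^3/6}dy$ would equal $1$ for all $k,A$. At $k=0$ this integral is
\begin{equation}\label{524}
I(A)=\frac1{\sqrt{2\pi}}\int(1-iAy)^{1/2}e^{-y^2/2+iAy^3/3}dy=1-\frac5{24}A^2+O(A^3).
\end{equation}
Indeed, the coefficient of $A^2$ is the Gaussian mean of $y^2/8+y^4/6-y^6/18$.

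\medskip\noindent\emph{Case} (i). Fix $\kappa_1$, and let $\kappa_2$ be uniform on $[0,L]$. By Lemma \ref{Lzero}, $\varsigma_2\to0$ in probability. Since $\beta=1+i\kappa_1$, \eqref{sig} gives $\alpha\to0$ and $\varsigma_1\to1/(1+i\kappa_1)$ in probability. Average Lemma \ref{Lex}, with $j=1$ and $s=0$, over $\kappa_2$. By \eqref{BV} and dominated convergence, $\cN_{1/(1+i\kappa)}$ is exact. This is a contradiction.

\medskip\noindent\emph{Case} (ii). Fix $\kappa_1=\kappa\ne0$, and let $\kappa_0,\kappa_2$ be independent and uniform on $[0,L]$. By Lemma \ref{Lzero} and \eqref{sig}, both $\min(|\alpha|,|\beta|)$ and $\min(|\alpha+i\kappa|,|\beta-i\kappa|)$ tend to $0$ in probability. So, with probability tending to one, $(\alpha,\beta)$ is close to $(0,i\kappa)$ or to $(-i\kappa,0)$. Accordingly $\varsigma_1$ is close to $1/(i\kappa)$ or to $-1/(i\kappa)$.

Let $\vartheta(\kappa)\in[0,1]$ be a weak-$*$ limit point, in $L^\infty(\R)$, of the probability that $\varsigma_1$ is closer to $1/(i\kappa)$. As in case (i), the family
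\[
G_\kappa=\vartheta(\kappa)\cN_{1/(i\kappa)}+(1-\vartheta(\kappa))\cN_{-1/(i\kappa)}
\]
is exact. We show that $\vartheta=1$.

Take $g\in C_c^\infty(0,\infty)$ and $\chi\in C_c^\infty(\R)$. The map $(\xi,y)\mapsto(\xi,\xi y+y^3/6)$ is a diffeomorphism of $(0,\infty)\times\R$. So there is $\Theta_0\in C_c^\infty$ with $\Theta_0(\xi,\xi y+y^3/6)=g(\xi)\chi(y)$. For
\[
\Theta(k,A)=\frac1{2\pi}\iint e^{-i\xi k+iAu}\Theta_0(\xi,u)\,d\xi\,du
\]
we have $\chi_\Theta(\kappa,y)=\widehat g(\kappa)\chi(y)$ and $\iint\Theta=0$. Hence $\int\widehat g(\kappa)G_\kappa[\chi]d\kappa=0$. Taking Fourier transforms in $y$, we get $\int\widehat g\,f_s\,d\kappa=0$ for all $s\ge0$, where
\[
f_s(\kappa)=\vartheta e^{is/\kappa}+(1-\vartheta)e^{-is/\kappa}.
\]
Thus $f_s$ has spectrum in $(-\infty,0]$. It is therefore the boundary value of a holomorphic function in the lower half-plane, bounded by $1$.

The function $E=e^{i/\kappa}$ is holomorphic in the lower half-plane, with $|E|<1$ there. For all integers $n\ge1$,
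\[
f_1-E=E^n(f_{n+1}-Ef_n)
\]
on the real line, and hence in the half-plane. Letting $n\to\infty$ gives $f_1=E$, that is, $\vartheta=1$ almost everywhere.

So $\cN_{1/(i\kappa)}$ is exact. Translating $\Theta$ in $k$ shows that $\cN_{1/(i(\kappa+s))}$ is exact for every real $s$. Average with the Poisson kernel $ds/(\pi(1+s^2))$. For $\chi\in\cS$, the function $\zeta\mapsto\cN_{1/(i\zeta)}[\chi]$ is bounded and holomorphic in the lower half-plane. The average is therefore $\cN_{1/(1+i\kappa)}$, which is not exact. This contradiction completes the proof.\qed

\section{Comparison on a model problem}\label{S5}
We keep the notation of Section 4 and use a single kick $v$, with $k=0$.

\subsection{The parametrix on a fixed frame}
Let $t-T_E/3\to\infty$. Within time $t$ we can realize $U=\cD_Le^{iv(x)}$ with $A=\hbar^{1/2}L^3\to\infty$ and $\omega\to0$. Let $g$ be a normalized Gaussian of any center and complex width. Van der Corput's lemma on $|y|\le1/(2\omega)$, and the trivial bound $\|g\|_1\le C/\|g\|_\infty$, give
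\[
|\la e^{iv}\phi_0,g\ra|\le C\min\big(A^{-1/3}\|g\|_\infty,\|g\|_\infty^{-1}\big)+o(1)=o(1),
\]
uniformly in $g$. For the parametrix of \cite{BBCN}, $U^{(0)}(t)\phi_0^\hbar$ is a combination of normalized Gaussians. Its coefficients have an $\ell^1$ norm independent of $\hbar$. Hence $\la U^{(0)}(t)\phi^\hbar_0,U(t)\phi_0^\hbar\ra\to0$, and $\liminf\|U^{(0)}(t)-U(t)\|\ge1$.

\subsection{The Herman--Kluk propagator}
Take $L=\hbar^{-1/6}$, a fixed small $A\neq0$, and $U=\cD_L^{-1}e^{iv(x/L)}\cD_L$. This takes time $\frac23T_E+O(1)$. For the Herman--Kluk integral with $N=0$ we have $\alpha=1$, $\beta=1+i\kappa_1$ and, by \eqref{a}, $c=1$. The multiplier of Section 4.2 satisfies $m(0)\to I(2^{-3/2}A)$. By \eqref{524} this limit differs from $1$, so the error does not tend to zero.

\subsection{The rate in Theorem \ref{T1}}
Let $t=3\log L+O(1)$ be larger than a fixed constant and at most $(1-\epsilon)T_E$. Use \eqref{mod1} with $v_2=0$ and $A=\hbar^{1/2}L^3$. At time $2t/3$ the accumulated dilation is comparable to $1$. So for the integral version of $V^{(0)}$ we have $c=1$, and $\alpha$ is a positive constant comparable to $1$. Then $m(0)=I((1+\alpha)^{-3/2}A)+O(\hbar^\infty)$. By \eqref{524} and Step 3 of Section 3.3, the error is at least a constant times $\hbar e^{2t}$ for small $\hbar$.

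\subsection{Open questions}
We have not determined what happens between $(1-\epsilon)T_E$ and $T_E+O(1)$, or in the corresponding window at $\frac43T_E$. Theorem \ref{T3} concerns bounds that are uniform over a class of time-dependent Hamiltonians, as the bounds in Theorems \ref{T1} and \ref{T2} are. It does not exclude longer times for particular systems, or for schemes whose leading term uses more than the Hessian along the trajectory.

\end{document}
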